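\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Photon spheres and shadows of Lee-Wick black holes: a count for all couplings and a closed-form shadow law with spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study null geodesics of the Lee-Wick black hole (BH), whose metric has a damping rate $S_1$ and an oscillation wavenumber $S_2$. Its photon spheres and static shadow were recently mapped numerically for $1\le S_1M\le6$ and $1\le S_2M\le4$. We treat the problem analytically, without confining the couplings to a window. With $q=S_2/S_1$, we prove that every static BH with $q\le4/3$ has exactly one exterior photon sphere, and that this fails at $q=7/5$. For all couplings we determine the number of unstable photon spheres up to an absolute additive constant. This number is unbounded: at fixed $S_1M\ge1$ it grows as $q\ln q/2\pi$, and so does the number of critical curves. The innermost photon sphere need not bound the shadow, even inside the window scanned before. For large $q$ we obtain the shadow in closed form for every spin $a<M$ and inclination, uniformly in $S_1M\ge1$. The couplings enter through a single radius $\hat r$, which approximates the horizon. For $\hat r\ge4M$ the outline is an explicit ellipse, with relative error $O(1/q)$. The limiting static radius is $3\sqrt3M$ up to $\hat r=3(\sqrt3-1)M$, falls to $\sqrt{27/2}\,M$ at $\hat r=3M$, returns to $3\sqrt3M$ at $\hat r=6M$, and then diverges. The Event Horizon Telescope (EHT) size bounds therefore admit a second unbounded band of couplings, in which the horizon radius is about three times the Schwarzschild one.
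\end{abstract}

\maketitle

\section{Introduction}

Gravitational actions with six or more derivatives can be super-renormalizable, and their extra poles can be placed in complex-conjugate pairs following Lee and Wick \cite{MS}. A regular BH solving effective field equations of such a theory was found in Ref.~\cite{BMW} and extended to arbitrary complex pole mass in Ref.~\cite{Burzilla}. Its mass function oscillates, which permits many horizons \cite{Burzilla}. Strong lensing \cite{ZhaoXie} and a rotating version \cite{Singh} have been studied for the original solution.

Jumaniyozov, Al-Badawi and Toirov \cite{JAT} recently gave the most complete account of the optics of this spacetime. They classified the rectangle $(S_1M,S_2M)\in[1,6]\times[1,4]$ numerically, found up to three unstable photon spheres, compared the shadow radius with EHT bounds, and computed polarized images. They left the rotating shadow open. A finite scan also cannot tell how many photon spheres are possible, or what becomes of the allowed and excluded regions outside it. We address these three questions.

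\emph{Earlier work and what is added here.} Topological arguments fix the difference between the numbers of unstable and stable light rings, but not the numbers themselves \cite{CH}. General bounds on shadows and Lyapunov exponents assume energy conditions \cite{Walia,Vert}, which the Lee-Wick source violates. That an inner photon sphere can be screened by an outer one is known for other metrics \cite{Gan,Guo}, as is the possibility that different BHs share a shadow \cite{Lima}. Reference~\cite{Burzilla} identified $q$ as the parameter controlling the oscillations and estimated the maximal number of horizons. The parametric shadow of a rotating metric with a general mass function is given in Ref.~\cite{Tsukamoto}, and the description of Kerr images by fixed-radius conics appears in Ref.~\cite{WM}. To our knowledge the following are new: (i) a mass-independent uniqueness region, with its threshold in $q$ located to within $5\%$; (ii) a count of photon spheres for all couplings, with sharp asymptotics for the total and the visible number; (iii) the closed-form large-$q$ shadow, including spin; and (iv) the resulting second EHT-allowed band. We do not recompute the accretion images of Ref.~\cite{JAT}.

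Section~\ref{sec:metric} locates the horizon. Section~\ref{sec:shadow} proves the results on photon spheres and shadows and applies the EHT bounds. Sections~\ref{sec:obs} and \ref{sec:concl} contain the discussion and conclusions. We use geometrized units with $M=1$. Decimal values not quoted from the literature are direct evaluations of the formulas shown.

\section{Lee-Wick Black Hole Spacetime}
\label{sec:metric}

The static metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m(r)}{r}.
\end{equation}
With $q=S_2/S_1$, $s=\sqrt{1+q^2}$ and $x=S_1r$, the mass function of Refs.~\cite{Burzilla,JAT} is
\begin{equation}
m=1-\frac{e^{-x}}{2q}\left[(s^2x+1-q^2)\sin qx+q(s^2x+2)\cos qx\right].
\label{eq:m}
\end{equation}
It satisfies $m=O(r^3)$ at the center. Here $S_1+iS_2$ is the complex pole mass, and every pair $S_1,S_2>0$ corresponds to admissible couplings of the sixth-derivative action \cite{Burzilla}.

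For spin $0\le a<1$ we use the standard Newman-Janis, or G\"urses-G\"ursey, form \cite{GG,Tsukamoto}. This is the Kerr metric in Boyer-Lindquist coordinates with the mass replaced by $m(r)$, so that $\Delta=r^2f+a^2$. The event horizon $r_+$ is the largest positive zero of $\Delta$. We write $\Delta_0=r^2-2r+a^2$ and $r_K=1+\sqrt{1-a^2}$ for the Kerr quantities.

\emph{Complex form.} Put
\begin{equation}
w=(S_1-iS_2)r,\qquad \vartheta=\arctan q,\qquad k=\frac{s^2}{2q}=\frac1{\sin2\vartheta},
\end{equation}
and for a polynomial $p$ define $\langle p\rangle=k\,{\rm Im}[e^{2i\vartheta}p(w)e^{-w}]$. Then
\begin{equation}
m=1-\langle1+w\rangle,\qquad r\frac{d}{dr}\langle p\rangle=\Big\langle w\Big(\frac{dp}{dw}-p\Big)\Big\rangle,\qquad e^{2i\vartheta}w^2=|w|^2 .
\label{eq:rules}
\end{equation}
In particular,
\begin{equation}
\Delta=\Delta_0+rE\sin\Phi,\qquad E=2k|1+w|e^{-x},\qquad \Phi=S_2r+2\vartheta+\arg(1+w).
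\label{eq:env}
\end{equation}
Primes denote $d/dr$. From $|1+w|^2=1+2x+s^2x^2$ we find
\begin{equation}
-S_1<\frac{E'}{E}<-S_1+\frac1r,\qquad \Phi'=S_2\left(1-|1+w|^{-2}\right)>0 .
\label{eq:Eprime}
\end{equation}
Call a radius a \emph{crest} if $\sin\Phi=1$ and a \emph{trough} if $\sin\Phi=-1$. Since $-\pi/2<\arg(1+w)\le0$, every closed radial interval of length
\begin{equation}
\ell=\frac{5\pi}{2S_2}
\end{equation}
contains both.

\emph{Location of the horizon.} For $r>r_K$ let $\epsilon=rE/\Delta_0$. Both roots of $\Delta_0$ are nonnegative, so $\Delta_0'/\Delta_0\ge2/r$, and Eq.~\eqref{eq:Eprime} gives $\epsilon'/\epsilon<-S_1$. Hence $\epsilon$ decreases from $\infty$ to $0$, and there is a unique $\hat r>r_K$ with
\begin{equation}
\Delta_0(\hat r)=\hat rE(\hat r).
\label{eq:rhat}
\end{equation}
Moreover,
\begin{equation}
\epsilon(r)\le e^{-S_1(r-\hat r)}\quad(r\ge\hat r),\qquad S_1\hat r>\ln(S_1q^2).
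\label{eq:eps}
\end{equation}
The second inequality follows from $\Delta_0(\hat r)<\hat r^2$ and $E>q^2xe^{-x}$.

We have $\Delta>0$ for $r>\hat r$, while $\Delta\le0$ at every trough in $[1,\hat r]$. Thus, if $\hat r-\ell\ge1$, a horizon exists and
\begin{equation}
\hat r-\ell\le r_+\le\hat r .
\label{eq:horizon}
\end{equation}
For $a=0$ every trough in $(0,\hat r]$ has $\Delta\le0$, so Eq.~\eqref{eq:horizon} holds for every static BH.

\section{Photon Spheres and Black Hole Shadow}
\label{sec:shadow}

\subsection{Null geodesics and the photon-sphere condition}

We set $a=0$ until Sec.~\ref{sec:law}. Photon spheres are the critical points of $V=f/r^2$. We call local maxima unstable and local minima stable. Since $V'=-2G/r^4$ with $G=r-3m+rm'$, the unstable ones are the points where $G$ changes from negative to positive. Equation~\eqref{eq:rules} gives
\begin{align}
G&=r-3+\langle3+3w+w^2\rangle, \label{eq:G}\\
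G'&=1-\tfrac12(S_1^2+S_2^2)\,rE\sin(\Phi-2\vartheta), \label{eq:G1}\\
G''&=-k(S_1^2+S_2^2)\,|1+w-w^2|\,e^{-x}\sin\Xi, \label{eq:G2}
\end{align}
where $\Xi=S_2r+\arg(1+w-w^2)$ is continuous and $\Xi(0)=0$. The second derivative is a pure oscillation, so its zeros can be controlled. We need three properties of its phase:
\begin{equation}
\Xi'>0,\qquad \Xi(r+L)-\Xi(r)<S_2L+\pi,\qquad \Xi<S_2r+\pi-2\vartheta .
\label{eq:Xi}
\end{equation}

To prove them, factor $1+w-w^2=(g-w)(g^{-1}+w)$, where $g=1+g^{-1}$ is the golden ratio. Then
\begin{equation}
\frac{\Xi'}{S_2}=1+\frac{g}{|g-w|^2}-\frac{g^{-1}}{|g^{-1}+w|^2}
\ge1+\frac{g^{-1}}{1+g^{-2}|w|^2}-\frac{1+g^{-1}}{1+g^2|w|^2}>0
\end{equation}
for $r>0$, because ${\rm Re}\,w>0$. The second property holds because $\arg(g-w)$ stays in $[0,\pi)$ and $\arg(g^{-1}+w)$ decreases. For the third, write $1+w-w^2=-w^2(1-w^{-1}-w^{-2})$. The last factor has negative imaginary part and tends to $1$ as $r\to\infty$, where $\Xi-S_2r\to\pi-2\vartheta$.

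\subsection{The region with a single photon sphere}

\begin{result}
\label{res:one}
If $q\le4/3$, then for every $S_1>0$ the static spacetime has at most two photon spheres and at most two horizons in $0<r<\infty$. If it is a BH, exactly one photon sphere lies outside the event horizon, and it is unstable. The last statement is false for $q=7/5$.
\end{result}

This covers the original solution $q=1$ \cite{BMW} at every mass, and the whole weak-coupling regime of Ref.~\cite{JAT}.

\emph{Proof.} Let
\begin{equation}
Q=-r^2(G/r)'=G-rG'=-3+\langle3+3w+2w^2+w^3\rangle .
\end{equation}
Then $Q(0)=0$, and $Q'=-rG''$ has the sign of $\sin\Xi$. Define $\zeta_n$ by $\Xi(\zeta_n)=n\pi$. The function $Q$ rises on $(0,\zeta_1)$, falls on $(\zeta_1,\zeta_2)$ and rises on $(\zeta_2,\zeta_3)$.

We claim that $Q<0$ for $r\ge\zeta_3$. There Eq.~\eqref{eq:Xi} gives $x>(2\pi+2\vartheta)/q$, a bound that decreases with $q$. Also,
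\begin{equation}
|Q+3|\le k\left[s^2x^2\sqrt{s^2x^2+4x+4}+3(sx+1)\right]e^{-x}.
\label{eq:Qbound}
\end{equation}
The logarithmic $x$-derivative of the bracket is at most $3/x$.
\begin{itemize}
\item If $3/4\le q\le4/3$, then $k\le25/24$, $s\le5/3$ and $x>6.1$. The right side of Eq.~\eqref{eq:Qbound} is less than $\frac{25}{24}\times1220\,e^{-6.1}<2.86$.
\item If $q<3/4$, then $s<5/4$, $x>2\pi/q>8$ and $k<x/8$. The right side is less than $1200\,e^{-8}<0.41$.
\end{itemize}
This proves the claim, and hence $Q<0$ on $[\zeta_2,\infty)$.

It follows that $Q$ has exactly one positive zero. So $G/r$ strictly decreases and then strictly increases, and $V$ has at most two critical points. There is a critical point between any two zeros of $V$ and another beyond the last zero, so there are at most two horizons. For a BH, $V\to+\infty$ at the center and $V(r_+)=0$, while $V$ is positive beyond $r_+$ and decays. Thus $V$ has a minimum in $(0,r_+]$ and a maximum in $(r_+,\infty)$, and these exhaust its critical points.

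Now take $q=7/5$ and $x=5.9$, so that $w=5.9-8.26i$. Then $\langle3+3w+w^2\rangle\simeq0.287$ and $Q\simeq0.152$. Set
\[
r_0=3-\langle3+3w+w^2\rangle\simeq2.713,\qquad S_1=5.9/r_0\simeq2.175 .
\]
At $r_0$ we have $G=0$ and $G'=-Q/r_0<0$, so this is a stable photon sphere. A horizon exists, because $\Phi(0)<\pi$ and $\Phi(2)>2S_2>3\pi/2$ place a trough below $r=2$. The sphere is outside it, because $E(r_0)<0.07<r_0-2$ implies $r_0>\hat r$. An exterior minimum of $V$ has a maximum on each side. $\square$

\subsection{Number of photon spheres and of critical curves}

Let $N$ be the number of unstable photon spheres outside the horizon. One at $r=p$ is \emph{visible} if $V(p)>V(r)$ for all $r>p$. Rays from infinity can then approach it, and it produces its own critical curve. Let $N_c$ be the number of visible ones. Define
\begin{equation}
B=k|3+3w+w^2|e^{-x},\qquad \mathcal I=\{r>\hat r:\ B(r)>|r-3|\},
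\end{equation}
and let $|\mathcal I|$ be the total length of $\mathcal I$. No oscillating function enters this definition.

\begin{result}
\label{res:count}
Every static Lee-Wick BH satisfies
\begin{equation}
\left|N-\frac{S_2}{2\pi}|\mathcal I|\right|<12 .
\label{eq:count}
\end{equation}
Let $\Lambda=\ln q$ and $[y]_+=\max(y,0)$. As $q\to\infty$, uniformly in $S_1\ge1$,
\begin{align}
N&=\frac{q}{2\pi}\left\{[3\Lambda-\max(2\Lambda,2S_1)]_++o(\Lambda)\right\},\label{eq:N}\\
N_c&=\frac{q}{2\pi}\left\{[3\Lambda-\max(2\Lambda,3S_1)]_++o(\Lambda)\right\}.\label{eq:Nc}
\end{align}
In particular, $N\sim N_c\sim q\ln q/2\pi$ at fixed $S_1\ge1$.
\end{result}

\emph{Proof of Eq.~\eqref{eq:count}.} Suppose an interval of length $L$ contains $n$ maxima of $V$. It then contains at least $2n-1$ zeros of $G$ and, by Rolle's theorem, at least $2n-3$ zeros of $G''$. Equation~\eqref{eq:Xi} gives $(2n-4)\pi<S_2L+\pi$, that is,
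\begin{equation}
n<\frac{S_2L}{2\pi}+\frac52 .
\label{eq:upper}
\end{equation}

For a lower bound write $G=r-3+B\sin\Psi$, with $\Psi=S_2r+2\vartheta+\arg(3+3w+w^2)$. The last argument lies in $(-\pi,0)$, since ${\rm Im}(3+3w+w^2)=-qx(3+2x)$. Hence $\Psi$ advances by more than $S_2L-\pi$ across the interval. If $B>|r-3|$ throughout, each passage of $\Psi$ from $-\pi/2$ to $\pi/2$ modulo $2\pi$ takes $G$ from negative to positive. In that case
\begin{equation}
n>\frac{S_2L}{2\pi}-2 .
\label{eq:lower}
\end{equation}

The third derivative of $H=B^2-(r-3)^2$ is $e^{-2x}$ times a quartic. So $H$ has at most seven zeros counted with multiplicity, and it is negative at large $r$. Therefore $\mathcal I$ has at most four components, and so does $\{r>r_+:H\ge0\}$. The latter set contains every exterior photon sphere, and its length is at most $|\mathcal I|+\ell$ by Eq.~\eqref{eq:horizon}. Summing Eqs.~\eqref{eq:upper} and \eqref{eq:lower} over components gives $-8\le N-S_2|\mathcal I|/2\pi\le10+5/4$.

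\emph{Proof of Eq.~\eqref{eq:N}.} Uniformly for $x\ge1$,
\begin{equation}
E\sim q^2xe^{-x},\qquad B\sim\tfrac12q^3x^2e^{-x}.
\label{eq:EB}
\end{equation}
Fix a small $\delta>0$ and put $X=\max(2\Lambda,2S_1)$. Equation~\eqref{eq:eps} and $\hat r>2$ give $S_1\hat r>X$. At $x=(1+\delta)X$ we have $r-2\ge2\delta$ and $E\to0$, so this point lies beyond $\hat r$. Thus
\begin{equation}
S_1\hat r=[1+o(1)]X .
\label{eq:rhatasym}
\end{equation}
For $S_1\hat r<x\le(3-\delta)\Lambda$ we have $B\ge q^\delta>|r-3|$ at large $q$, so these points belong to $\mathcal I$. For $x\ge(3+\delta)\Lambda$ we have $xB\to0$ uniformly. A point of $\mathcal I$ in that range has $r>1$ and $|x-3S_1|<S_1B<xB=o(1)$. Hence $S_1|\mathcal I|=[3\Lambda-X]_++o(\Lambda)$, and Eq.~\eqref{eq:count} gives the claim.

\emph{Proof of Eq.~\eqref{eq:Nc}.} Write $V=V_0+E\sin\Phi/r^3$ with $V_0=(r-2)/r^3$. The upper envelope $V_0+E/r^3$ has negative derivative for $r\ge3$. Take a trough $\tau$ and the next crest $t$, both in the range $S_1\max(\hat r,3)<x<(3-\delta)\Lambda$. Since $V$ touches the envelope at $t$, we have $V'(t)<0$ and $V(t)>V(r)$ for all $r>t$. Furthermore $|V_0'|\le2/r^3$, and $E(\tau)\ge q^{\delta-1}>2\ell$ at large $q$. Therefore
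\[
V(\tau)=V_0(\tau)-E(\tau)/\tau^3<V_0(t)<V(t).
\]
The last maximizer of $V$ on $[\tau,t]$ is thus interior and visible. Counting crests gives the lower bound in Eq.~\eqref{eq:Nc}.

If $\hat r\ge3$ or $S_1\ge2\Lambda$, the upper bound follows from $N_c\le N$ and Eqs.~\eqref{eq:N} and \eqref{eq:rhatasym}. Otherwise $2\Lambda/3<S_1<2\Lambda$, and we split the exterior into three parts.
\begin{itemize}
\item In $r\ge3$, the estimates used for $N$ allow at most $(q/2\pi)\{[3\Lambda-3S_1]_++o(\Lambda)\}$ maxima.
\item On $[\hat r+\delta,3-\delta]$, Eq.~\eqref{eq:eps} gives $V\le(1+e^{-S_1\delta})V_0(3-\delta)<V_0(3+\ell)$ at large $q$. A crest in $[3,3+\ell]$ is higher, so no maximum here is visible.
\item The rest consists of at most two intervals of total length at most $2\delta+\ell$. By Eq.~\eqref{eq:upper} they contain $O(\delta q\Lambda)$ maxima.
\end{itemize}
Letting $\delta\to0$ completes the proof. $\square$

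\emph{The innermost photon sphere need not bound the shadow.} The shadow radius is $R_{\rm sh}=(\max_{r>r_+}V)^{-1/2}$. Reference~\cite{JAT} uses this criterion in its computations, but summarizes them by stating that with two unstable photon spheres the inner one bounds the shadow. An inner sphere can in fact be hidden within the scanned window.

Take $(S_1,S_2)=(2.3,4)$ and $h=rf$. Equation~\eqref{eq:m} gives
\[
h(1.5)\simeq-0.076,\quad h(1.7)\simeq0.087,\quad h(1.8)\simeq0.087,\quad h(3)\simeq1.017,
\]
and $h'=1-Cre^{-2.3r}\sin4r$ with $C\simeq49.27$. Thus $h'>-0.68$ on $[1.7,1.8]$, $h'>-0.42$ on $[1.8,2]$, and $h'>0$ for $r\ge2$. It follows that $1.5<r_+<1.7$. Since $V(1.7)>V(1.8)$, there is a maximum in $(r_+,1.8)$.

On $[1.5,1.7]$ we have $m\ge m(\pi/2)>0.776$, and on $[1.7,1.8]$ we have $h<0.156$. In both intervals $V<0.032$, whereas $V(3)>0.037$. The shadow is therefore bounded by an outer photon sphere.

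\subsection{Shadow in celestial coordinates}
\label{sec:law}

We now restore the spin. Null geodesics separate, with radial potential \cite{Tsukamoto}
\begin{equation}
(r^2+a^2-a\xi)^2-\Delta\left[\eta+(\xi-a)^2\right].
\end{equation}
For a distant observer at inclination $\theta_o$, the screen point $(\alpha,\beta)$ has $\xi=-\alpha\sin\theta_o$ and $\eta=\beta^2+(\alpha^2-a^2)\cos^2\theta_o$ \cite{Bardeen}. Introduce shifted polar coordinates and two abbreviations,
\begin{equation}
\alpha+a\sin\theta_o=\rho\cos\varphi,\quad \beta=\rho\sin\varphi,\quad
j=a\sin\theta_o\cos\varphi,\quad c=a\cos\theta_o .
\end{equation}
The potential becomes $(r^2+c^2+j\rho)^2-\rho^2\Delta$. At fixed $r$ it vanishes on a conic, as in the Kerr case \cite{WM}.

The shadow consists of the rays for which the potential is positive at all $r>r_+$. By continuity from infinity this means $r^2+c^2+j\rho>\rho\sqrt\Delta$ there. Its edge is therefore given exactly by
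\begin{equation}
\frac1{\rho_{\rm sh}(\varphi)}=\sup_{r>r_+}\frac{\sqrt{\Delta(r)}-j}{r^2+c^2}.
\label{eq:sup}
\end{equation}
This form avoids having to select among the many branches of spherical photon orbits. For $n=1,2$ define
\begin{equation}
F_n(r)=\frac{\sqrt{n\Delta_0(r)}-j}{r^2+c^2}.
\end{equation}

\begin{result}
\label{res:law}
Fix $0\le a<1$. As $q\to\infty$, uniformly in $S_1\ge1$, $\theta_o$ and $\varphi$,
\begin{equation}
\frac1{\rho_{\rm sh}(\varphi)}=[1+o(1)]\max\Big\{F_2(\hat r),\ \sup_{r\ge\hat r}F_1(r)\Big\}.
\label{eq:law}
\end{equation}
If $\hat r\ge4$, or if $a=0$ and $\hat r\ge3$, then
\begin{equation}
\rho_{\rm sh}(\varphi)=\frac{\hat r^2+a^2\cos^2\theta_o}{\sqrt{2\Delta_0(\hat r)}-a\sin\theta_o\cos\varphi}\,\left[1+O(1/q)\right].
\label{eq:ellipse}
\end{equation}
\end{result}

The factor $2$ has a simple origin. The horizon forms where a trough just cancels $\Delta_0$, so the next crest nearly doubles $\Delta_0$. For $\hat r\to r_K$, Eq.~\eqref{eq:law} reduces to the Kerr shadow. Equation~\eqref{eq:ellipse} describes an ellipse with a focus at $\rho=0$ and eccentricity $a\sin\theta_o/\sqrt{2\Delta_0(\hat r)}$.

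\emph{Proof.} For large $q$ we have $\ell\le5\pi/2q\le\sqrt{1-a^2}$, so $\hat r-\ell\ge1$ and Eq.~\eqref{eq:horizon} applies. Put $\bar\Delta=\Delta_0+rE$ and
\begin{equation}
\bar F(r)=\frac{\sqrt{\bar\Delta(r)}-j}{r^2+c^2},\qquad W=\sup_{r\ge\hat r}\bar F(r).
\end{equation}

\emph{Step 1: replacing $\Delta$ by its envelope.} Both $\Delta_0$ and $rEe^{S_1r}$ increase for $r\ge1$. For each $r\ge\hat r$ there is thus a crest $t\in[r,r+\ell]$ with
\[
\Delta(t)\ge e^{-S_1\ell}\bar\Delta(r).
\]
Conversely, $\Delta\le\bar\Delta$ everywhere, and
\[
\Delta(r)\le e^{S_1\ell}\bar\Delta(\hat r)\qquad(r_+\le r\le\hat r).
\]
Here $S_1\ell=5\pi/2q$, and a shift of $r$ by at most $\ell$ changes $r^2+c^2$ by a factor $1+O(1/q)$. For $r\ge\hat r$ we have $\bar\Delta\le2r^2$ and $|j|<r$, so each of the two terms of $\bar F$ is $O(1/\hat r)$. Hence $|1/\rho_{\rm sh}-W|=O(1/q\hat r)$. Since $F_1\ge(r-3)/(r^2+1)$ for $r\ge3$, we also have $W\ge F_1(6\hat r)\ge3/(37\hat r)$. Therefore
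\begin{equation}
\rho_{\rm sh}W=1+O(1/q).
\label{eq:step1}
\end{equation}

\emph{Step 2: $\hat r\ge4$.} The sign of $F_1'$ is that of
\[
T=-r^3+3r^2+(r-1)c^2-2ra^2+2rj\sqrt{\Delta_0}.
\]
Using $c^2+j^2\le a^2<1$ and $\sqrt{\Delta_0}\le r-1$, we obtain for $r\ge3$
\[
T\le r\left[-r^2+3r+2|j|(r-1-|j|)\right]\le-r(r-1)(r-4).
\]
So $F_1$ is nonincreasing for $r\ge4$, and this includes the case $j=0$. Because $\epsilon$ decreases,
\begin{equation}
\bar F=F_1+\left(\sqrt{1+\epsilon}-1\right)F_1\big|_{j=0}
\label{eq:split}
\end{equation}
is nonincreasing too. Thus $W=\bar F(\hat r)=F_2(\hat r)$, which also equals the maximum in Eq.~\eqref{eq:law}. For $a=0$ we have $T=-r^2(r-3)$, so $\hat r\ge3$ suffices. With Eq.~\eqref{eq:step1} this proves Eq.~\eqref{eq:ellipse}.

\emph{Step 3: $\hat r<4$.} Now $S_1>\frac12\ln q$ by Eq.~\eqref{eq:eps}, so $\delta=S_1^{-1/2}\to0$. On $[\hat r,\hat r+\delta]$ we have $\bar F\le F_2\le F_2(\hat r)+O(\sqrt\delta)$. Beyond that interval, Eqs.~\eqref{eq:eps} and \eqref{eq:split} give $\bar F\le F_1+e^{-S_1\delta}$. Conversely, $\bar F\ge F_1$ and $\bar F(\hat r)=F_2(\hat r)$. So $W$ differs by $o(1)$ from the maximum in Eq.~\eqref{eq:law}, which is at least $3/148$. $\square$

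For $a=0$ the inequalities of Step 1 give an enclosure that involves no limit. Whenever $\hat r-\ell\ge1$,
\begin{equation}
e^{-5\pi/4q}\left(1-\frac{\ell}{\hat r}\right)^2\le R_{\rm sh}W\le e^{5\pi/4q}\left(1+\frac{\ell}{\hat r}\right)^2 .
\label{eq:enclosure}
\end{equation}

\subsection{Static shadow radius and higher-order images}

For $a=0$ we have $F_n^2=n(r-2)/r^3$, and $F_1^2$ peaks at $r=3$ with value $1/27$. The equation $F_2(\hat r)^2=1/27$ factors as $(\hat r-6)(\hat r^2+6\hat r-18)=0$. Result~\ref{res:law} therefore gives $R_{\rm sh}=[1+o(1)]\mathcal R(\hat r)$, with
\begin{equation}
\mathcal R(\hat r)=
\begin{cases}
3\sqrt3, & 2<\hat r\le3(\sqrt3-1),\\[4pt]
\sqrt{\dfrac{\hat r^3}{2(\hat r-2)}}, & \hat r\ge3(\sqrt3-1).
\end{cases}
\label{eq:static}
\end{equation}
This function has its minimum $\sqrt{27/2}$ at $\hat r=3$, which is $29\%$ below the Schwarzschild value. For $\hat r>4$ it is smaller than $\hat r$, so the limiting shadow radius is less than the horizon radius. At $\hat r=6$ it equals $3\sqrt3$ again. At fixed $S_1\ge1$, Eq.~\eqref{eq:rhatasym} gives $R_{\rm sh}\sim\sqrt2\,\ln q/S_1\to\infty$.

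Successive subrings are demagnified by $e^{-\gamma}$, where $\gamma^2=\pi^2(f-r^2f''/2)$ at the photon sphere \cite{Cardoso,Johnson,JAT}. The expression in parentheses equals $G'$.

Let $\hat r\ge3$ and $q\to\infty$ with $S_1\ge1$, and let $p$ be a shadow-bounding photon sphere. Equation~\eqref{eq:static} says that
\[
V_0(p)+\frac{E(p)}{p^3}\sin\Phi(p)=[2+o(1)]V_0(\hat r).
\]
Since $p\ge\hat r-\ell$, we have $V_0(p)\le[1+o(1)]V_0(\hat r)$. By Eq.~\eqref{eq:Eprime} we also have
\[
E(p)/p^3\le[1+o(1)]V_0(\hat r)\,e^{-S_1[p-\hat r]_+}.
\]
These relations force $\sin\Phi(p)\to1$, $S_1(p-\hat r)\to0$ and $E(p)\sim\hat r-2$. As $2\vartheta\to\pi$, Eq.~\eqref{eq:G1} yields
\begin{equation}
\gamma=[1+o(1)]\,\pi S_2\sqrt{\hat r(\hat r-2)/2}.
\label{eq:gamma}
\end{equation}

The entry of largest $q$ in Table~I of Ref.~\cite{JAT} is $(S_1,S_2)=(1,3.5)$, with $R_{\rm sh}=3.916$ and $\gamma=18.7$. There $\hat r\simeq3.50$, and Eqs.~\eqref{eq:static} and \eqref{eq:gamma} give $3.78$ and $17.8$. Such agreement is not guaranteed at small $q$, where the position of an individual crest matters. At $(1,2.5)$, for example, Eq.~\eqref{eq:static} gives $3.68$ against the tabulated $2.65$.

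\subsection{Comparison with EHT constraints}

We use the same shadow-size intervals as Ref.~\cite{JAT}, taken from Refs.~\cite{Kocherlakota,Vagnozzi}. Solving the cubic $\hat r^3=2R_{\rm sh}^2(\hat r-2)$ at their endpoints gives Table~\ref{tab:eht}. By Result~\ref{res:law}, a value of $\hat r$ strictly inside a listed range is allowed for all sufficiently large $q$. A value strictly outside both ranges is excluded.

\begin{table}[h]
\caption{Values of $\hat r$ compatible with the EHT shadow-size intervals for a static BH in the large-$q$ limit. Endpoints are rounded.}
\label{tab:eht}
\begin{ruledtabular}
\begin{tabular}{lccc}
Source & Interval for $R_{\rm sh}$ & First region & Second band\\
\hline
M87* ($1\sigma$) & $4.31$--$6.08$ & $\hat r<2.35$ & $4.57<\hat r<7.33$\\
Sgr A* ($1\sigma$) & $4.55$--$5.22$ & $\hat r<2.29$ & $4.98<\hat r<6.04$\\
Sgr A* ($2\sigma$) & $4.21$--$5.56$ & $\hat r<2.38$ & $4.40<\hat r<6.55$
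\end{tabular}
\end{ruledtabular}
\end{table}

By Eqs.~\eqref{eq:rhat} and \eqref{eq:EB}, a curve of constant $\hat r$ is asymptotically
\begin{equation}
S_2\sim\sqrt{S_1(1-2/\hat r)}\;e^{S_1\hat r/2}.
\label{eq:curves}
\end{equation}
As $S_2$ increases at large $S_1$, one therefore meets an allowed region, an excluded band, a second allowed band, and a final excluded region. The first region extends to exponentially large $S_2$: for the joint $1\sigma$ bounds it ends at $\ln S_2\simeq1.145\,S_1$. The second band occupies $2.49\lesssim(\ln S_2)/S_1\lesssim3.02$. No fixed $S_1\ge1$ is allowed for all $S_2$.

\section{Observational Consequences and Discussion}
\label{sec:obs}

Along the curve $\hat r=6$, the horizon radius tends to $6M$ while $R_{\rm sh}=3\sqrt3M[1+O(1/q)]$. A measurement of the shadow radius that agrees with Schwarzschild cannot exclude this whole family, however small its error bar.

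Two other observables separate the cases. First, Eq.~\eqref{eq:gamma} gives $\gamma\sim2\sqrt3\,\pi S_2M$ on this curve, instead of $\pi$, and the shadow is surrounded by about $q\ln q/2\pi$ critical curves. Second, spin stretches the ellipse \eqref{eq:ellipse} perpendicular to the projected spin axis, whereas the edge-on Kerr shadow is narrower in that direction.

These statements concern the capture region in geometric optics. As Ref.~\cite{JAT} found, the bright ring need not follow the shadow edge when there are several critical curves. Table~\ref{tab:eht} thus applies the usual size criterion and does not replace a fit to interferometric data. The metric is also an effective solution, and its rotating form has not been derived from the sixth-derivative equations. Finally, if $1/S_1$ is microscopic, then $S_1M$ is enormous for the EHT targets. Equation~\eqref{eq:curves} then shows that leaving the first allowed region requires an exponentially large $q$.

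\section{Conclusions}
\label{sec:concl}

We have extended the optical classification of the Lee-Wick BH beyond the numerically scanned window by analytic arguments. The main results are:
\begin{enumerate}
\item[(i)] The exterior photon sphere of the static BH is unique at every mass for $q\le4/3$. The largest constant with this property lies between $4/3$ and $7/5$.
\item[(ii)] Equation~\eqref{eq:count} counts the unstable photon spheres for all couplings, up to a fixed additive error. Their number and the number of critical curves are unbounded and obey Eqs.~\eqref{eq:N} and \eqref{eq:Nc}.
\item[(iii)] At large $q$ the shadow is given by Eq.~\eqref{eq:law} for every spin $a<M$ and inclination. It is asymptotically an ellipse for $\hat r\ge4M$.
\item[(iv)] The EHT size bounds admit a second unbounded band of couplings, containing BHs with $r_+\simeq6M$ and an asymptotically Schwarzschild shadow radius.
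\end{enumerate}
The exact uniqueness threshold, and the appearance of an accretion flow in the second band, remain to be determined.

\end{document}
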